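\documentclass{llncs}
\usepackage{amsmath, amssymb}

\newcommand{\yield}{\triangleleft}
\newcommand{\gsim}{\sim_g}

\title{A Short Proof of the Partial Order on the Factor-Components of Graphs with Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kita proved that the factor-components of a graph with a perfect matching carry a canonical partial order. We give a short proof of this theorem from first principles. It rests on one lemma: if two vertices of different factor-components reach each other by alternating paths, then deleting both leaves a graph with a perfect matching. No ears or barriers are used. The same tools give, in a few lines each, Kita's generalization of the canonical partition and the theorem that relates it to the order.
\end{abstract}

\section{Introduction}

Our subject is the structure of graphs with perfect matchings; the standard reference is the book of Lov\'asz and Plummer~\cite{lp1986}.

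A graph is \emph{factorizable} if it has a perfect matching, and \emph{factor-critical} if it becomes factorizable whichever single vertex is deleted. The edges of a factorizable graph $G$ that lie in some perfect matching are \emph{allowed}. They split $V(G)$ into connected pieces, and the subgraphs of $G$ induced by these pieces are the \emph{factor-components}. We write $\mathcal{G}(G)$ for the set of factor-components, and call $G$ \emph{elementary} if there is only one.

The classical canonical decompositions say little about how the factor-components fit together. The Dulmage--Mendelsohn decomposition orders them, but only in bipartite graphs. Kotzig's canonical partition~\cite{kotzig} concerns elementary graphs, and the Gallai--Edmonds decomposition of a factorizable graph is trivial. Kita~\cite{kita2012} filled this gap with a partial order $\yield$ on $\mathcal{G}(G)$, an extension of Kotzig's partition to all factorizable graphs, and a theorem linking the two. This structure has since been used to describe barriers~\cite{kitabarriers} and to reprove the cathedral theorem~\cite{kitathird} and the tight cut lemma~\cite{kitatight}. Earlier, Bartha and Kr\'esz~\cite{bk2003} had studied a related hierarchy of elementary components in graphs with perfect internal matchings.

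The hard part of the theory is the antisymmetry of $\yield$. The proof in~\cite{kita2012} characterizes $\yield$ by sequences of alternating ears, shows by induction that a shortest sequence can be rerouted to satisfy three invariants, and then finds an alternating circuit by case analysis. The later treatment~\cite{kita2017}, which also covers graphs without perfect matchings, again starts from ears and contractions of factor-critical graphs and develops a series of lemmas for transitivity and antisymmetry.

In this paper we prove the order theorem (Theorem~\ref{thm:order}) with no induction and no appeal to any earlier result. The only operation is to follow an alternating path until it first meets a set closed under the matching, and to continue inside that set. We also obtain the generalized partition (Theorem~\ref{thm:partition}) and the linking theorem (Theorem~\ref{thm:base}). A last section, on which nothing else depends, recovers the $O(nm)$ time bound of~\cite{kita2012} from classical results.

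All these theorems are Kita's, and several of our ingredients are known. Tracing one alternating path until it meets another is the basic technique of~\cite{kita2012}, and our proof of Theorem~\ref{thm:partition} is the one given there. Equation~\eqref{eq:reach} is standard; see~\cite{cc2005,kitathird}. Lemmas~\ref{lem:reach}(ii) and~\ref{lem:critical} are in~\cite{kita2012}, where the former has a much longer proof. For the vertices above a factor-component, the conclusion of Lemma~\ref{lem:block} was derived in~\cite{kitabarriers} (see also~\cite{kitathird}) as a \emph{consequence} of the three theorems. Our contribution is to reverse this dependence: Lemma~\ref{lem:mutual} yields that conclusion directly, and both the antisymmetry and the linking theorem follow from it at once.

\section{Preliminaries}

Graphs are finite and may have parallel edges. We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and $xPy$ for the subpath of a path $P$ between $x$ and $y$. For a subgraph $H$, the graph $G/H$ arises by shrinking $V(H)$ to one vertex $h$.

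Throughout, $G$ is a factorizable graph and $M$ is a perfect matching of $G$. A set of vertices is \emph{$M$-closed} if no edge of $M$ leaves it. It is \emph{separating} if it is a union of vertex sets of factor-components or, equivalently, if it is closed for every perfect matching. Every perfect matching of $G$ restricts to one of each factor-component, so the factor-components are elementary.

An \emph{$M$-path from $x$} is a path that starts at $x$ and whose edges are alternately in and outside $M$, the first edge (if any) being in $M$. It is \emph{saturated} if its length is odd, and \emph{balanced} if its length is even, possibly zero. A saturated path is an $M$-path from either end, and its vertex set is $M$-closed. We say that $x$ \emph{reaches} $y$ if some $M$-path from $x$ ends at $y$, and we put
\begin{align*}
W(x) &:= \{y \in V(G) : x \text{ reaches } y\},\\
D(x) &:= \{y \in V(G)\setminus\{x\} : G-x-y \text{ is factorizable}\}.
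\end{align*}
The next two facts are folklore.

\begin{proposition}\label{prop:saturated}
We have $y\in D(x)$ if and only if a saturated path joins $x$ and $y$. In particular, no saturated path joins two adjacent vertices of different factor-components.
\end{proposition}
\begin{proof}
If $P$ is such a path, then $M\triangle E(P)$ is a perfect matching of $G-x-y$. If $M'$ is a perfect matching of $G-x-y$, then the component of $M\triangle M'$ at $x$ is such a path. Finally, an edge $xy$ with $y\in D(x)$ is allowed.
\qed
\end{proof}

\begin{proposition}\label{prop:switch}
Let $P$ be an $M$-path from $x$ that meets an $M$-closed set $Z$, and let $u$ be its first vertex in $Z$.
\begin{enumerate}
\item[(i)] The path $xPu$ is balanced, and $xPu+Q$ is an $M$-path for every $M$-path $Q$ from $u$ in $G[Z]$.
\item[(ii)] If $Z$ is the vertex set of a saturated path $S$, then $xPu+uSv$ is a saturated path for one of the two ends $v$ of $S$.
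\end{enumerate}
\end{proposition}
\begin{proof}
If $u\neq x$, then the last edge of $xPu$ enters $Z$ and so is not in $M$. As $xPu$ and $Q$ share only $u$, this gives (i). For (ii), let $Q$ follow $S$ from $u$ to an end, starting with the edge of $M$ at $u$.
\qed
\end{proof}

We call the operation in (ii) \emph{switching $P$ onto $S$}.

\begin{lemma}\label{lem:reach}
\begin{enumerate}
\item[(i)] For every vertex $x$, the set $W(x)$ is separating, and
\begin{equation}\label{eq:reach}
W(x)=D(x)\cup N(D(x)).
\end{equation}
\item[(ii)] If $x,y\in V(H)$, where $H\in\mathcal{G}(G)$, then $H$ contains an $M$-path from $x$ to $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $W(x)$ is $M$-closed: if $P$ is an $M$-path from $x$ to $y$, then the edge of $M$ at $y$ either lies on $P$ or extends it.

In particular, $x$ is adjacent to its partner under $M$, which lies in $D(x)$. Any other vertex of $W(x)$ is the end of a saturated path from $x$, or follows such an end on a balanced path. Conversely, if a saturated path runs from $x$ to $d$, then each neighbor of $d$ either lies on it or extends it. By Proposition~\ref{prop:saturated}, this proves~\eqref{eq:reach}.

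The right side of~\eqref{eq:reach} does not depend on $M$. Hence $W(x)$ is closed for every perfect matching, which gives (i). For (ii), apply (i) to the elementary graph $H$, whose only nonempty separating set is $V(H)$.
\qed
\end{proof}

\section{The Partial Order on Factor-Components}

\begin{definition}[Kita~\cite{kita2012,kita2017}]
Let $H\in\mathcal{G}(G)$. A separating set $X\supseteq V(H)$ is \emph{critical-inducing for $H$} if $G[X]/H$ is factor-critical. For $G_1,G_2\in\mathcal{G}(G)$, we write $G_1\yield G_2$ if some critical-inducing set for $G_1$ contains $V(G_2)$.
\end{definition}

\begin{lemma}\label{lem:critical}
A separating set $X\supseteq V(H)$ is critical-inducing for $H\in\mathcal{G}(G)$ if and only if $G[X]$ contains, for each $z\in X$, an $M$-path from $z$ to a vertex of $H$.
\end{lemma}
\begin{proof}
The edges of $M$ within $X\setminus V(H)$ form a matching of $G[X]/H$ that misses only $h$. Let $z\in X\setminus V(H)$. By taking symmetric differences as in Proposition~\ref{prop:saturated}, we see that $(G[X]/H)-z$ is factorizable if and only if $G[X]/H$ has a balanced path from $z$ to $h$. By Proposition~\ref{prop:switch}(i), these paths correspond to the $M$-paths from $z$ in $G[X]$ that stop at their first vertex in $H$.
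\qed
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:mutual}
Let $H\in\mathcal{G}(G)$, $x\in V(H)$ and $z\notin V(H)$. If $z$ reaches a vertex of $H$ and $x$ reaches $z$, then $z\in D(x)$.
\end{lemma}
\begin{proof}
Take an $M$-path from $z$ to $H$. Let $t$ be its first vertex in $H$, and let $s$ be the vertex before $t$. By Proposition~\ref{prop:switch}(i), the part $S$ from $z$ to $s$ is saturated. It is disjoint from $H$.

Switch an $M$-path from $x$ to $z$ onto $S$. This gives a saturated path $Q$ from $x$ to $z$ or to $s$. In the first case we are done, so let $Q$ end at $s$. By construction, the vertices of $Q$ that lie on $S$ form a final segment of $Q$.

By Lemma~\ref{lem:reach}(ii), there is an $M$-path $P$ from $t$ to $x$ inside $H$. Switch $P$ onto $Q$, and let $w$ be the first vertex of $P$ on $Q$. This gives a saturated path $R$ from $t$ to $s$ or to $x$. It cannot end at $s$, because $s$ and $t$ are adjacent and lie in different factor-components. So $R=tPw+wQx$. Here $tPw$ lies in $H$ and therefore avoids $S$. In particular $w\notin V(S)$, so $wQx$ avoids $S$ as well. Hence $S+st+R$ is a saturated path from $z$ to $x$.
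\qed
\end{proof}

\begin{lemma}\label{lem:block}
Let $H\in\mathcal{G}(G)$, and let $L$ be a connected subgraph of $G-V(H)$ each of whose vertices reaches a vertex of $H$. If $x\in V(H)$ has a neighbor in $L$, then $x$ reaches no vertex of $L$.
\end{lemma}
\begin{proof}
If $z\in V(L)\cap W(x)$, then $z\in D(x)$ by Lemma~\ref{lem:mutual}, so all neighbors of $z$ lie in $W(x)$ by~\eqref{eq:reach}. Since $L$ is connected, it follows that if $W(x)$ meets $L$ at all, then $V(L)\subseteq D(x)$. But then an edge from $x$ to $L$ is allowed, although it leaves $H$.
\qed
\end{proof}

\begin{theorem}[Kita~\cite{kita2012}]\label{thm:order}
For every factorizable graph $G$, the relation $\yield$ is a partial order on $\mathcal{G}(G)$.
\end{theorem}
\begin{proof}
\emph{Reflexivity.} The set $V(H)$ is critical-inducing for $H$.

\emph{Transitivity.} Let $X$ witness $G_1\yield G_2$, and let $Y$ witness $G_2\yield G_3$. We check the condition of Lemma~\ref{lem:critical} for the separating set $X\cup Y$ and $G_1$. It holds for the vertices of $X$. From a vertex of $Y$, follow an $M$-path in $G[Y]$ towards $G_2$ until it first meets $X$, and continue along an $M$-path in $G[X]$ to $G_1$. The result is an $M$-path by Proposition~\ref{prop:switch}(i). Thus $X\cup Y$ witnesses $G_1\yield G_3$.

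\emph{Antisymmetry.} Let $X$ witness $G_1\yield G_2$, where $G_1\neq G_2$, and let $z\in V(G_2)$. By Lemma~\ref{lem:critical}, there is an $M$-path $P$ in $G[X]$ from $z$ to a vertex $x$ of $G_1$, and we may assume that $x$ is its only vertex in $G_1$. Every vertex of $P-x$ lies in $X$ and so reaches a vertex of $G_1$. Lemma~\ref{lem:block}, applied to $L=P-x$, gives $z\notin W(x)$. As $W(x)$ is separating, $x$ reaches no vertex of $G_2$. By Lemma~\ref{lem:critical}, no critical-inducing set for $G_2$ contains $x$, so $G_2\yield G_1$ fails.
\qed
\end{proof}

\section{The Generalized Canonical Partition}

\begin{definition}[Kita~\cite{kita2012}]
For vertices $u,v$ of the same factor-component, we write $u\gsim v$ if $v\notin D(u)$, that is, if $u=v$ or $G-u-v$ is not factorizable.
\end{definition}

\begin{theorem}[Kita~\cite{kita2012}]\label{thm:partition}
The relation $\gsim$ is an equivalence relation.
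\end{theorem}
\begin{proof}
Only transitivity needs proof. Suppose that $u\gsim v$ and $v\gsim w$, but that a saturated path $S$ joins $u$ and $w$. By Lemma~\ref{lem:reach}(ii), there is an $M$-path from $v$ to $u$. Switching it onto $S$ shows that $u$ or $w$ lies in $D(v)$, a contradiction.
\qed
\end{proof}

We write $\mathcal{P}_G(H)$ for the set of classes contained in $H\in\mathcal{G}(G)$. When $G$ is elementary, this is Kotzig's partition.

\section{How $\yield$ and $\gsim$ Are Related}

For $H\in\mathcal{G}(G)$, let $U(H)$ be the set of vertices of the factor-components $I\neq H$ with $H\yield I$.

\begin{theorem}[Kita~\cite{kita2012}]\label{thm:base}
Let $H\in\mathcal{G}(G)$, and let $K$ be a connected component of $G[U(H)]$. Then all neighbors of $K$ in $H$ lie in one member of $\mathcal{P}_G(H)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:critical}, every vertex of $K$ reaches a vertex of $H$. Let $x,y\in V(H)$ both have neighbors in $K$. If $y\in D(x)$, then by~\eqref{eq:reach} the vertex $x$ reaches the neighbors of $y$ in $K$, contrary to Lemma~\ref{lem:block}. Hence $x\gsim y$.
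\qed
\end{proof}

\section{Computing the Two Structures}

Let $G$ have $n$ vertices and $m$ edges. In this section only, we quote two classical results. For a graph $F$, let $D_F$ be the set of vertices missed by at least one maximum matching.
\begin{itemize}
\item By the Gallai--Edmonds theorem~\cite{lp1986}, each component of $F[D_F]$ is factor-critical, and every maximum matching of $F$ contains a matching of that component missing exactly one of its vertices.
\item Edmonds' search~\cite{edmonds1965}, implemented as in~\cite{gt1985}, takes linear time and either enlarges a given matching of $F$ or, if the matching is maximum, finds $D_F$.
\end{itemize}
As in~\cite{cc2005,kita2012}, we run one search for each vertex and one for each factor-component.

\begin{theorem}[Kita~\cite{kita2012}]
The poset $(\mathcal{G}(G),\yield)$ and the classes of $\gsim$ can be computed in $O(nm)$ time.
\end{theorem}
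\begin{proof}
At most $n/2$ searches find $M$. Another $n$ searches find the sets $D(x)=D_{G-x}$, and these give the allowed edges, the factor-components and the classes of $\gsim$.

Let $H\in\mathcal{G}(G)$ and $F:=G/H$. One search finds the component $C$ of $F[D_F]$ that contains $h$. Put $X:=V(H)\cup (V(C)\setminus\{h\})$. Every perfect matching of $G$ induces a maximum matching of $F$ that misses $h$, and hence matches $C-h$ within itself. So $X$ is separating, and it is critical-inducing for $H$ because $C$ is factor-critical. Conversely, let $Y$ be critical-inducing for $H$. Then $G[Y]/H$ is connected, and all its vertices lie in $D_F$ because $G-Y$ is factorizable. So $Y\subseteq X$. Therefore $H\yield I$ if and only if $V(I)\subseteq X$.
\qed
\end{proof}

\end{document}
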